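\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}

\def\Exp{\lambda^2_{\mathrm{exp}}}
\def\Con{\lambda_{\mathrm{con}}}
\def\PCon{\lambda^2_{\mathrm{con}}}
\def\Aux{\lambda^2_{\oplus}}
\def\red{\longrightarrow}
\def\ar{\rightsquigarrow}
\def\ars{\rightsquigarrow^{*}}
\def\arp{\rightsquigarrow^{+}}
\def\e{\mathsf{e}}
\def\inj{\mathsf{in}}
\def\out{\mathsf{out}}
\def\hole{[\,]}
\def\FV{\mathrm{FV}}
\def\ord{\mathrm{ord}}
\def\RED{\mathsf{RED}}
\def\SN{\mathcal{SN}}
\def\R{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\ret{\trianglelefteq}
\def\pairing#1#2{\langle #1,\,#2\rangle}

\title[Strong normalization with strong sums]{Terminating extensional lambda-calculi with strong sums}
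\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the lambda-calculus with strong sums, Lindley introduced a rewriting system that (1) expands terms by the $\eta$-laws and (2) hoists case analyses out of arguments, abstractions and other case analyses. He proved weak normalization, and strong normalization (SN) was left open. We prove SN, for more liberal rules and with impredicative polymorphism. We also settle the other orientation, in which the full $\eta$-law of sums is a contraction. The contracting system is SN for simple types, even with all the hoisting rules, but it is not SN for polymorphism. We relativize the termination argument to a set of terms that is dense with respect to reduction. For the contracting system this is possible because, in a calculus with choice, any two simple types are comparable by retraction, so that one injection of each sum can be made dense.
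\end{abstract}
\maketitle

\section{Introduction}

Write $\delta(s,x_1.v_1,x_2.v_2)$ for case analysis on $s$. A sum type is \emph{strong} if it satisfies the $\eta$-law
\begin{align}\label{law}
\delta\bigl(s,\ x_1.t[z:=\iota_1x_1],\ x_2.t[z:=\iota_2x_2]\bigr)=t[z:=s].
\end{align}
This law has several uses:
\begin{itemize}
\item It makes sums into categorical coproducts.
\item It identifies proofs that differ only in where a disjunction is eliminated.
\item It justifies program transformations that move or delete a test.
\end{itemize}
We ask whether rewriting with \eqref{law} is strongly normalizing (SN, for short), that is, whether every reduction sequence is finite. The earlier work falls into the following groups.
\begin{itemize}
\item \emph{Commuting conversions.} If a case analysis may only be moved out of an elimination, SN is known for simple types \cite{dG,JM} and for polymorphism \cite{TM}. These conversions do not generate \eqref{law}.
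\item \emph{Expansions.} Di Cosmo and Kesner \cite{DK} proved SN and confluence of $\eta$-expansion in the presence of sums, without \eqref{law}. Dougherty \cite{Dou} treated strong sums and obtained SN, with confluence at base types. Ghani \cite{Ghani} decided the simply typed equational theory, by means of a relation whose part that permutes case analyses does not terminate.
\item \emph{Contractions.} Van de Pol \cite{vdP} proved termination of \eqref{law}, read from left to right, as a higher-order rewrite rule in which the sum and its summands are base types. We know of no result for summands of higher type, or for this rule together with commuting conversions.
\item \emph{Canonical forms.} Normalization by evaluation \cite{ADHS,BDF} and focusing \cite{Sch} decide the simply typed theory. They give no information on arbitrary reduction sequences.
\end{itemize}

Closest to our work is Lindley's \cite{Lin}. He decomposed \eqref{law} into a local expansion, rules that hoist case analyses, and rules that delete repeated or redundant ones. His simply typed system is weakly normalizing, and confluent modulo a decidable equivalence. He proved SN for a subsystem, and SN of the whole system was left open.

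We answer this question and the corresponding question for contractions. The systems are defined in Subsection~\ref{sub:systems}.
\begin{enumerate}
\item The polymorphic expanding system $\Exp$, which contains Lindley's system, is SN (Theorem~\ref{thm:exp}).
\item The simply typed contracting system $\Con$, which has \eqref{law} at all types and all the hoisting rules, is SN (Theorem~\ref{thm:con}).
\item Its polymorphic version $\PCon$ is not SN. Neither is $\Con$ with the usual Boolean form of \eqref{law} (Theorems~\ref{thm:poly} and~\ref{thm:bool}).
\end{enumerate}

Our argument bears a resemblance to Akama's relativized reducibility method \cite{Akama}, which was proposed for the calculus of Curien and Di Cosmo \cite{CD} with a terminal type. When a constant obstructs the reducibility argument, Akama restricts the argument to terms free of that constant. These terms are dense in the topology given by reduction, and substitution is continuous, so the conclusion spreads to the other terms. Dense sets also appear in our argument, but we use no theorem of \cite{Akama}.

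Section~\ref{sec:prelim} defines the systems, explains which dense sets are needed, and introduces an auxiliary calculus that provides them. Section~\ref{sec:aux} proves SN of that calculus. Section~\ref{sec:exp} treats the expanding system. Section~\ref{sec:con} treats the contracting system and ends with the two counterexamples.

\section{Preliminary}\label{sec:prelim}

\subsection{Rewriting systems with strong sums}\label{sub:systems}

Types and terms are given by
\begin{align*}
\varphi,\psi&::=X\mid\top\mid\varphi\to\psi\mid\varphi\times\psi\mid\varphi+\psi\mid\Pi X.\varphi,\\
t,u,v&::=x^\varphi\mid *^\top\mid\lambda x.t\mid tu\mid\Lambda X.t\mid t\varphi\mid\pairing{t}{u}\mid\pi_kt\mid\iota_kt\mid\delta(t,x_1.v_1,x_2.v_2),
\end{align*}
where $k\in\{1,2\}$. All terms are well typed in Church style, as in \cite{GTL}, and an injection carries its sum type. We write $\equiv$ for identity up to renaming of bound variables, which are always chosen fresh. A type or term is \emph{simple} if it involves no $\Pi$.

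In $\delta(p,x_1.v_1,x_2.v_2)$, the term $p$ is the \emph{guard} and $v_1,v_2$ are the \emph{branches}. A \emph{context} is a term with one hole $\hole$, and it may bind variables. A \emph{frame} is a context whose hole is an immediate subterm other than a branch. The \emph{elimination frames} are $\hole u$, $\hole\varphi$, $\pi_k\hole$ and $\delta(\hole,x_1.v_1,x_2.v_2)$. A context \emph{begins with a frame} if it is $F[C]$ for a frame $F$ and a context $C$. A context \emph{is free for} $q$ if it binds no term variable or type variable that is free in $q$. A term is \emph{pure} if it is a variable, an application, a type application or a projection.

\begin{definition}[Common rules]\label{def:common}
The following rules may be applied in any context.
\begin{description}
\item[$(\beta)$] $(\lambda x.v)u\red v[x:=u]$, \ $(\Lambda X.v)\varphi\red v[X:=\varphi]$, \ $\pi_k\pairing{v_1}{v_2}\red v_k$, and
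\[\delta(\iota_ku,x_1.v_1,x_2.v_2)\red v_k[x_k:=u].\]
\item[$(\top)$] $t^\top\red *$, if $t\not\equiv *$.
\item[(move)] If $C$ begins with a frame and is free for $q$, and $x_1,x_2$ do not occur in $C$, then
\[C[\delta(q,x_1.v_1,x_2.v_2)]\red\delta(q,x_1.C[v_1],x_2.C[v_2]).\]
\item[(rep)] In $\delta(p,x_1.v_1,x_2.v_2)$, a branch $v_k\equiv C[\delta(p,y_1.w_1,y_2.w_2)]$ is replaced by $C[w_k[y_k:=x_k]]$. Here $C$ is any context free for $p$, and $x_k\notin\FV(p)$.
\item[(red)] $\delta(p,x_1.v,x_2.v)\red v$, if $x_1,x_2\notin\FV(v)$.
\end{description}
\end{definition}

\begin{definition}[$\Exp$]
The system $\Exp$ consists of the common rules and the \emph{expansions}. An expansion replaces a pure subterm $m$, which is not in the hole of an elimination frame, by
\[\lambda x.mx,\qquad\Lambda X.mX,\qquad\pairing{\pi_1m}{\pi_2m}\qquad\text{or}\qquad\delta(m,x_1.\iota_1x_1,x_2.\iota_2x_2),\]
according to the type of $m$.
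\end{definition}

Lindley's system lies in the simple fragment. In his hoisting rule the context is a frame followed only by branches, and his rule for a repeated guard has the empty context.

\begin{definition}[$\PCon$ and $\Con$]
The system $\PCon$ consists of the common rules and the following rules, in any context:
\begin{align*}
&(\eta)&\lambda x.tx&\red t&&(x\notin\FV(t)),\\
&(SP)&\pairing{\pi_1t}{\pi_2t}&\red t,\\
&(\eta_+)&\delta(s,x_1.t[z:=\iota_1x_1],x_2.t[z:=\iota_2x_2])&\red t[z:=s]&&(x_1,x_2\notin\FV(t)).
\end{align*}
Its restriction to simple terms is $\Con$.
\end{definition}

\subsection{The rule $(\eta_+)$, and relativization to injections}\label{sub:idea}

This subsection is motivation only. As in \cite{Akama}, call a set of terms \emph{closed} if it is closed under reduction. The closure $\overline A$ of a set $A$ then consists of the terms reachable from $A$. Sets of reducible terms are closed, and the map $f(u)=t[z:=u]$ is continuous. Hence, for any set $I$ of terms,
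\begin{align}\label{principle}
f(\RED_\varphi\cap I)\subseteq\RED_\psi\ \text{ and }\ \overline{\RED_\varphi\cap I}=\RED_\varphi\quad\Longrightarrow\quad f(\RED_\varphi)\subseteq\RED_\psi.
\end{align}

The rule $(\eta_+)$ asks for exactly such an inference. From the branches of its redex we learn that $t[z:=\iota_ka]$ is reducible for reducible $a$, and we need the reducibility of $t[z:=s]$. The term $t$ may have been created by reduction, so no induction hypothesis applies to it. By \eqref{principle}, it would suffice that the injections be dense.

They are not dense, since a variable is not a reduct of an injection. So we look for another representation of sums. The obvious one uses pairs, with a dummy constant $*$ at every type: $\iota_1a$ becomes $\pairing a*$. Density then calls for the rule $\pairing{\pi_1u}{*}\red u$. This is the rule $(SP_{top})$ of \cite{CD}, but at arbitrary types, where it loops. Indeed, for $h\equiv\lambda a^\varphi.(\pi_2\pairing a*)\,a$ of type $\varphi\to\varphi$, the term $h\,(\pi_1\pairing *h)$ reduces to itself. As in \cite{Akama}, the obstruction is a constant, and we have to remove it. Section~\ref{sec:con} gives a representation in which one injection of each sum is free of $*$ and dense.

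The expansions raise a different problem, because they are not stable under substitution. We relativize them to terms in which every expandable position carries an erasable mark. These terms are dense, since erasing a mark is a reduction step. The expansion of a sum, which contains $*$ in the representation by pairs, will be reached as a reduct of the $*$-free expansion of a product.

\subsection{A calculus with choice and marks}

\begin{definition}[$\Aux$]
The types of $\Aux$ are the types without $+$. Its terms are built from variables by abstraction, application, type abstraction, type application, pairing and projection, together with
\begin{itemize}
\item a constant $*^\varphi$ at every type $\varphi$;
\item a \emph{mark} $\e(t)$, which has the type of $t$; and
\item a \emph{choice} $t_1\oplus_qt_2$, whose branches $t_1,t_2$ have the type of the whole term, and whose guard $q$ is a term of any type.
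\end{itemize}
Frames are defined as before. So $\e(\hole)$ and $t_1\oplus_{\hole}t_2$ are frames, but $\hole\oplus_qt$ and $t\oplus_q\hole$ are not. Put $t^\sharp\equiv\e(t)$ if $t$ is an application, a type application or a projection, and $t^\sharp\equiv t$ otherwise.

The relation $\ar$ is the closure under all contexts of the first three $(\beta)$-rules, $(\eta)$, $(SP)$, and
\begin{align*}
&(g)&t^\varphi&\ar *^\varphi&&(t\not\equiv *^\varphi),\\
&(\oplus)&t_1\oplus_qt_2&\ar t_k,\\
&(\e_0)&\e(t)&\ar t,\\
&(\e_\to)&\e(t)&\ar\lambda x.\e(t\,\e(x))&&(t\text{ of function type}),\\
&(\e_\Pi)&\e(t)&\ar\Lambda X.\e(tX)&&(t\text{ of universal type}),\\
&(\e_\times)&\e(t)&\ar P_t\oplus_tP_t&&(t\text{ of product type}),\\
&(h)&C[u_1\oplus_qu_2]&\ar C[u_1]^\sharp\oplus_qC[u_2]^\sharp.
\end{align*}
Here $P_t\equiv\pairing{\e(\pi_1t)}{\e(\pi_2t)}$. In $(h)$, the context $C$ begins with a frame and is free for $q$.
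\end{definition}

We write $\ars$ and $\arp$ for zero or more and for one or more steps. From now on a \emph{reduct} is a one-step reduct. Inspection of the rules gives the following.

\begin{lemma}\label{lem:stable}
Let $t\ar t'$. Then
\begin{enumerate}
\item $t[X:=\varphi]\ar t'[X:=\varphi]$;
\item $t[x:=u]\ars t'[x:=u]$, and $t[x:=u]\ar t'[x:=u]$ if $u\not\equiv *$;
\item $v[x:=t]\ars v[x:=t']$.
\end{enumerate}
\end{lemma}

The only step that a substitution can destroy is $x\ar *$, under $[x:=*]$.

\section{SN proof of $\Aux$ by the reducibility candidate method}\label{sec:aux}

All terms in this section belong to $\Aux$. Write $q\succ q'$ if $q\ar q'$ or $q'$ is a proper subterm of $q$. As $\ar$ is stable under contexts, $\succ$ preserves SN and is well founded on the SN terms.

We record the shape of an $(h)$-step at the root:
\begin{align}\label{shape}
F[u]\ar F[u_1]^\sharp\oplus_qF[u_2]^\sharp,\quad\text{$F$ a frame, $u\ar u_1$, $u\ar u_2$, $q$ a proper subterm of $u$.}
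\end{align}

\begin{definition}
An \emph{introduction} is a term $\lambda x.v$, $\Lambda X.v$ or $\pairing{v_1}{v_2}$. Every other term is \emph{neutral}. A set $\R$ of terms of one type is a \emph{precandidate} if it satisfies the first three conditions below, and a \emph{reducibility candidate} (RC) if it satisfies all four.
\begin{description}
\item[(CR1)] Every member of $\R$ is SN.
\item[(CR2)] If $t\in\R$ and $t\ar t'$, then $t'\in\R$.
\item[(CR3)] A neutral term belongs to $\R$ if all its reducts do.
\item[(CRe)] If $t\in\R$, then $\e(t)\in\R$.
\end{description}
\end{definition}

The third part of the next lemma allows us to ignore hoisting at the root.

\begin{lemma}\label{lem:pre}
Let $\R$ be a precandidate.
\begin{enumerate}
\item\label{pre:var} The constant $*$ and the variables of the type of $\R$ belong to $\R$.
\item\label{pre:choice} If $t_1,t_2\in\R$ and $q$ is SN, then $t_1\oplus_qt_2\in\R$.
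\item\label{pre:hoist} Let $t$ be neutral, and suppose that $\R$ is an RC or that $t$ is a mark. If every step from $t$, other than an $(h)$-step at the root, leads into $\R$, then $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The constant has no reduct, and the only reduct of a variable is $*$. Apply (CR3) twice.

(2) We use an outer induction on $q$ along $\succ$, for all $t_1,t_2\in\R$, and an inner induction on the reductions of $t_1$ and $t_2$. By (CR3), it suffices to examine the reducts.
\begin{itemize}
\item The reducts $*$, $t_1$ and $t_2$ are in $\R$.
\item A step inside a branch is covered by (CR2) and the inner hypothesis. A step inside $q$ is covered by the outer hypothesis.
\item An $(h)$-step at the root must hoist from the guard. By \eqref{shape}, it yields $(t_1\oplus_{q_1}t_2)\oplus_{q'}(t_1\oplus_{q_2}t_2)$ with $q\succ q_1,q_2,q'$. Apply the outer hypothesis to $q_1$ and $q_2$, and then to $q'$.
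\end{itemize}

(3) Consider a step \eqref{shape} from $t\equiv F[u]$. For every reduct $u'$ of $u$, the term $F[u']$ is in $\R$ by assumption, so $u'$ is SN. Hence $u$ and $q$ are SN, and $F[u_k]\in\R$. Also $F[u_k]^\sharp\in\R$: either $\R$ satisfies (CRe), or $F$ is $\e(\hole)$ and $\sharp$ changes nothing. By (2), the result of the step is in $\R$. So (CR3) applies to $t$.
\end{proof}

\begin{lemma}\label{lem:atomic}
If $\varphi$ is $\top$ or a type variable, the set $\SN^\varphi$ of SN terms of type $\varphi$ is an RC.
\end{lemma}

\begin{proof}
It is clearly a precandidate. For (CRe), use induction on the reductions of $t$ and Lemma~\ref{lem:pre}(\ref{pre:hoist}). At these types, the reducts of $\e(t)$ to be examined are $*$, $t$, and $\e(t')$ with $t\ar t'$.
\end{proof}

We treat the three type constructors together. A \emph{test} is a pair $(E,\cS)$ of an elimination frame and an RC. A term $t$ \emph{passes} it if $E[t]\in\cS$.

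\begin{definition}\label{def:tests}
Let $\R_1,\R_2$ be RCs. Let $\cF$ assign an RC $\cF(\psi,\cS)$ of type $\varphi[X:=\psi]$ to each type $\psi$ and each RC $\cS$ of type $\psi$.
\begin{enumerate}
\item $\R_1\to\R_2$ is the set of terms that pass $(\hole u,\R_2)$ for all $u\in\R_1$. An introduction $\lambda x.v$ is \emph{admissible} if $v[x:=u]\in\R_2$ for all $u\in\R_1$.
\item $\R_1\times\R_2$ is the set of terms that pass $(\pi_k\hole,\R_k)$ for $k=1,2$. An introduction $\pairing{v_1}{v_2}$ is \emph{admissible} if $v_k\in\R_k$ for $k=1,2$.
\item $\Pi\cF$ is the set of terms of type $\Pi X.\varphi$ that pass $(\hole\psi,\cF(\psi,\cS))$ for all $\psi,\cS$. An introduction $\Lambda X.v$ is \emph{admissible} if $v[X:=\psi]\in\cF(\psi,\cS)$ for all $\psi,\cS$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:connectives}
Each of the three sets of Definition~\ref{def:tests} is an RC, and contains its admissible introductions.
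\end{lemma}

\begin{proof}
Let $\R$ be one of these sets. It has at least one test, by Lemmas~\ref{lem:pre}(\ref{pre:var}) and~\ref{lem:atomic}. So (CR1) follows from (CR1) for that test. Likewise (CR2) follows from (CR2) for the tests. Next we claim:
\begin{quote}
$(\dagger)$ If $t$ is neutral or admissible, and all reducts of $t$ are in $\R$, then $t\in\R$.
\end{quote}
Let $(E,\cS)$ be a test. We prove $E[t]\in\cS$ by induction on the reductions of the term argument of $E$, if there is one. By Lemma~\ref{lem:pre}(\ref{pre:hoist}), we need only examine the following reducts of $E[t]$.
\begin{itemize}
\item The constant $*$ is in $\cS$.
\item If $t\ar t'$, then $t'\in\R$, so $E[t']\in\cS$.
\item A step in the argument of $E$ gives another test, and the induction hypothesis applies.
\item If $E[t]$ is a $(\beta)$-redex, then $t$ is admissible, so the contractum is in $\cS$.
\end{itemize}
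This proves $(\dagger)$. In particular $\R$ is a precandidate.

Now let $t$ be an admissible introduction. Its immediate subterms are SN: take $u\equiv x$ in case (1), and $\psi\equiv X$, $\cS=\SN^X$ in case (3). By Lemma~\ref{lem:stable} and (CR2), steps below the root preserve admissibility. We prove $t\in\R$ by induction on such steps. By $(\dagger)$, it suffices that all reducts of $t$ are in $\R$. For a step below the root this is the induction hypothesis. There are four kinds of step at the root.
\begin{itemize}
\item $(g)$: We have $*\in\R$.
\item $(\eta)$: Here $t\equiv\lambda x.wx$, and $wu\equiv(wx)[x:=u]\in\R_2$ for all $u\in\R_1$. So $w\in\R$.
\item $(SP)$: Here $t\equiv\pairing{\pi_1w}{\pi_2w}$ and $\pi_kw\in\R_k$. So $w\in\R$.
\item $(h)$: By \eqref{shape}, the reduct is $t_1\oplus_qt_2$, where $q$ is SN and each $t_k$ comes from $t$ by a step below the root. No mark is added, as $t_k$ is an introduction. Apply the induction hypothesis and Lemma~\ref{lem:pre}(\ref{pre:choice}).
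\end{itemize}

Finally we prove (CRe) by induction on the reductions of $t\in\R$, using Lemma~\ref{lem:pre}(\ref{pre:hoist}). The reducts $*$, $t$ and $\e(t')$ of $\e(t)$ are in $\R$. One further reduct remains in each case.
\begin{enumerate}
\item For $u\in\R_1$ we have $\e(u)\in\R_1$, hence $\e(t\,\e(u))\in\R_2$. So $\lambda x.\e(t\,\e(x))$ is admissible.
\item We have $\e(\pi_kt)\in\R_k$, so $P_t$ is admissible. As $t$ is SN, $P_t\oplus_tP_t\in\R$.
\item We have $\e(t\psi)\in\cF(\psi,\cS)$ for all $\psi,\cS$. So $\Lambda X.\e(tX)$ is admissible.\qedhere
\end{enumerate}
\end{proof}

A \emph{valuation} $\rho$ assigns to each type variable $X$ a type $X\rho$ and an RC $\R_X$ of that type. We define an RC $\RED^\rho_\varphi$ of type $\varphi\rho$ by induction on $\varphi$, using Lemmas~\ref{lem:atomic} and~\ref{lem:connectives}. It is $\SN^\top$ for $\top$ and $\R_X$ for $X$. For $\to$ and $\times$ it is given by Definition~\ref{def:tests}. For $\Pi X.\varphi$ it is $\Pi\cF$ with $\cF(\psi,\cS)=\RED_\varphi^{\rho[X\mapsto(\psi,\cS)]}$. An induction on $\varphi$, as in \cite[Chapter~14]{GTL}, gives
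\begin{align}\label{redsub}
\RED^\rho_{\varphi[X:=\psi]}=\RED_\varphi^{\rho[X\mapsto(\psi\rho,\ \RED^\rho_\psi)]}.
\end{align}

\begin{theorem}[Reducibility]
Let $t^\varphi$ have free variables $x_1^{\varphi_1},\ldots,x_n^{\varphi_n}$, and let $u_i\in\RED^\rho_{\varphi_i}$ for each $i$. Then $(t\rho)[\vec x:=\vec u]\in\RED^\rho_\varphi$.
\end{theorem}

\begin{proof}
By induction on $t$, for all $\rho$ and $\vec u$.
\begin{itemize}
\item A variable is covered by the assumption, and $*$ by Lemma~\ref{lem:pre}(\ref{pre:var}).
\item An application or a projection is covered by Definition~\ref{def:tests}. For a type application we also use \eqref{redsub}.
\item The instance of an introduction is admissible by the induction hypothesis, so Lemma~\ref{lem:connectives} applies. For $\Lambda X.v$, note that $X$ is free in no $\varphi_i$, so changing $\rho$ at $X$ preserves the assumption on $\vec u$.
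\item A mark is covered by (CRe).
\item For a choice, the instance of the guard is SN by the induction hypothesis and (CR1). So Lemma~\ref{lem:pre}(\ref{pre:choice}) applies.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:aux}
$\Aux$ is SN.
\end{corollary}

\begin{proof}
Take $X\rho\equiv X$, $\R_X=\SN^X$ and $u_i\equiv x_i$, and apply (CR1).
\end{proof}

\section{SN proof of $\Exp$ by relativization to marked terms}\label{sec:exp}

We set up one translation into $\Aux$ that serves both this section and the next.

\begin{definition}\label{def:rep}
A \emph{representation of sums} maps types $\varphi$ to types $\varphi^\circ$ of $\Aux$, fixing $\top$ and commuting with $\to$ and $\times$. For each sum $\varphi_1+\varphi_2$ and each $k$, it also provides frames $\inj_k$ and $\out_k$ that bind nothing at the hole and have no free term variables. The frame $\inj_k$ turns terms of type $\varphi_k^\circ$ into terms of type $(\varphi_1+\varphi_2)^\circ$, the frame $\out_k$ goes the other way, and
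\[\out_k[\inj_k[t]]\ars t\qquad\text{for all $t$ of type $\varphi_k^\circ$}.\]
\end{definition}

We work in one of two settings.
\begin{description}
\item[(M)] All types are allowed. We put $X^\circ\equiv X$, $(\Pi X.\varphi)^\circ\equiv\Pi X.\varphi^\circ$ and $(\varphi_1+\varphi_2)^\circ\equiv\varphi_1^\circ\times\varphi_2^\circ$, with $\inj_1=\pairing\hole*$, $\inj_2=\pairing*\hole$ and $\out_k=\pi_k\hole$. The pure terms are called \emph{marked}.
\item[(U)] Only simple types are allowed, the representation is arbitrary, and no term is marked.
\end{description}

\begin{definition}[Translation]
We define $t^\circ$ and $t^\bullet$ together. Put $t^\bullet\equiv\e(t^\circ)$ if $t$ is marked, and $t^\bullet\equiv t^\circ$ otherwise. Put
\begin{align*}
(x^\varphi)^\circ&\equiv x^{\varphi^\circ},&*^\circ&\equiv *,&(\iota_kt)^\circ&\equiv\inj_k[t^\bullet],\\
(\lambda x.t)^\circ&\equiv\lambda x.t^\bullet,&(\Lambda X.t)^\circ&\equiv\Lambda X.t^\bullet,&\pairing tu^\circ&\equiv\pairing{t^\bullet}{u^\bullet},\\
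(tu)^\circ&\equiv t^\circ u^\bullet,&(t\varphi)^\circ&\equiv t^\circ\varphi^\circ,&(\pi_kt)^\circ&\equiv\pi_kt^\circ,
\end{align*}
\[\delta(p,x_1.v_1,x_2.v_2)^\circ\equiv v_1^\bullet[x_1:=\out_1[p^\circ]]\ \oplus_{p^\circ}\ v_2^\bullet[x_2:=\out_2[p^\circ]].\]
\end{definition}

So an immediate subterm is translated by $\circ$ if it is in the hole of an elimination frame, and by $\bullet$ otherwise. The translation adds no free variables, and $t^\bullet\ars t^\circ$. Below, $\diamond$ stands for either of $\circ$ and $\bullet$.

\begin{lemma}\label{lem:subst}
\begin{enumerate}
\item $t^\diamond[X:=\varphi^\circ]\equiv(t[X:=\varphi])^\diamond$ in setting (M).
\item $t^\diamond[x:=y]\equiv(t[x:=y])^\diamond$ for a variable $y$.
\item $t^\diamond[x:=u^\bullet]\ars(t[x:=u])^\diamond$. In setting (U) the two terms are identical.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $t$. For (3) with $t\equiv x$, we have $x^\circ[x:=u^\bullet]\equiv u^\bullet\ars u^\circ$, and $x^\bullet[x:=u^\bullet]\ars u^\bullet$ by $(\e_0)$. In every other case, substitution keeps the outermost constructor of $t$, and hence whether $t$ is marked. So the induction hypothesis applies. For a case analysis it is combined with Lemma~\ref{lem:stable}.
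\end{proof}

The translation copies guards, so a case analysis may correspond to several choices. The next lemma selects one of them.

\begin{lemma}\label{lem:select}
Let $t\equiv C[\delta(q,x_1.v_1,x_2.v_2)]$, where $C$ is free for $q$ and $x_1,x_2$ do not occur in $C$ or $q$. Put $\sigma_k=[x_k:=\out_k[q^\circ]]$. Then there are terms $a_1,a_2$ and a context $D$, free for $q^\circ$, such that
\[t^\diamond\equiv D[a_1\oplus_{q^\circ}a_2]\qquad\text{and}\qquad D[a_k]\ars C[v_k]^\diamond\sigma_k\quad(k=1,2).\]
If $C$ begins with a frame, then so does $D$.
\end{lemma}

\begin{proof}
By induction on $C$. If $C$ is the hole, take $D=\hole$ and $a_k\equiv v_k^\bullet\sigma_k$.

Otherwise $t$ and $C[v_k]$ have the same outermost constructor, so both are marked or neither is. It therefore suffices to treat $\diamond=\circ$. Let $t'\equiv C'[\delta(q,x_1.v_1,x_2.v_2)]$ be the immediate subterm of $t$ that contains the hole. Let $D',a_1',a_2'$ be given by the induction hypothesis for the translation of $t'$ that is used in $t^\circ$. There are three cases.
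\begin{enumerate}
\item $t$ is not a case analysis. Then $t^\circ$ is a frame around the translation of $t'$. Put this frame around $D'$.
\item $t'$ is the guard of $t$. Let $D$ be $t^\circ$ with $D'$ in place of its guard. Every other copy of $t'^\circ$ lies in a branch, and reduces by $(\oplus)$ to $D'[a_k']$. So all copies reduce to $C'[v_k]^\circ\sigma_k$, as required.
\item $t'$ is the branch $j$ of $t$, with bound variable $y$ and guard $p$. The branch $j$ of $t^\circ$ is $t'^\bullet\tau$, where $\tau=[y:=\out_j[p^\circ]]$. Since $y$ is not free in $q$, and $x_k$ is not free in $p$, the substitution $\tau$ fixes $q^\circ$ and commutes with $\sigma_k$. Put $D'\tau$ in this branch, take $a_k\equiv a_k'\tau$, and apply Lemma~\ref{lem:stable}.
\end{enumerate}
In the first two cases $D$ begins with a frame.
\end{proof}

\begin{lemma}\label{lem:root}
If $t\red t'$ by a common rule at the root, then $t^\circ\arp t'^\bullet$. Hence $t^\diamond\arp t'^\diamond$.
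\end{lemma}

\begin{proof}
The second claim follows from the first, because $t^\bullet\ars t^\circ$ and $t'^\bullet\ars t'^\circ$. For the first claim we go through the rules.

$(\beta)$: For the first three rules, make the same step in $\Aux$ and apply Lemma~\ref{lem:subst}. For the fourth,
\[t^\circ\ar v_k^\bullet[x_k:=\out_k[\inj_k[u^\bullet]]]\ars v_k^\bullet[x_k:=u^\bullet]\ars(v_k[x_k:=u])^\bullet.\]

$(\top)$: Since $t\not\equiv *$, we have $t^\circ\not\equiv *$. So $(g)$ applies.

(move): By Lemma~\ref{lem:select} and $(h)$, we have $t^\circ\ar D[a_1]^\sharp\oplus_{q^\circ}D[a_2]^\sharp$, where $D[a_k]\ars C[v_k]^\circ\sigma_k$. If $C[v_k]$ is marked, then $t$ is an application, a type application or a projection. So is $D[a_k]$, and $\sharp$ supplies the mark. If $C[v_k]$ is not marked, any mark supplied by $\sharp$ is erased by $(\e_0)$. In both cases $D[a_k]^\sharp\ars C[v_k]^\bullet\sigma_k$. Thus
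\[t^\circ\arp C[v_1]^\bullet\sigma_1\oplus_{q^\circ}C[v_2]^\bullet\sigma_2\equiv t'^\bullet.\]

(rep): Lemma~\ref{lem:select} and one $(\oplus)$-step give $v_k^\bullet\arp C[w_k]^\bullet[y_k:=\out_k[p^\circ]]$. Apply the substitution $[x_k:=\out_k[p^\circ]]$. It preserves every step, because $\out_k[p^\circ]\not\equiv *$. The left side becomes the branch $k$ of $t^\circ$. By Lemma~\ref{lem:subst}(2), the right side becomes the branch $k$ of $t'^\bullet$.

(red): One $(\oplus)$-step gives $t^\circ\ar v^\bullet$.
\end{proof}

\begin{lemma}\label{lem:context}
Let $t'$ come from $t$ by replacing an immediate subterm $u$ by $u'$. Suppose that $u^\diamond\arp u'^\diamond$, where $\diamond$ is the translation used at that position. Then $t^\circ\arp t'^\circ$ and $t^\bullet\arp t'^\bullet$.
\end{lemma}

\begin{proof}
Both $t$ and $t'$ are marked or neither is. If $u$ is not a branch, then $t^\circ$ contains at least one copy of $u^\diamond$, and we reduce all the copies that come from $u$. If $u$ is a branch, then $t^\circ$ contains $u^\bullet[x_k:=\out_k[p^\circ]]$, and this substitution preserves every step by Lemma~\ref{lem:stable}(2).
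\end{proof}

\begin{theorem}\label{thm:exp}
$\Exp$ is SN. In particular, Lindley's system is SN.
\end{theorem}

\begin{proof}
We work in setting (M). Let $m$ be pure with expansion $m'$. We check that $m^\bullet\equiv\e(m^\circ)\arp m'^\bullet$.
\begin{itemize}
\item At a function type, $m'^\bullet\equiv\lambda x.\e(m^\circ\,\e(x))$. Use $(\e_\to)$.
\item At a universal type, $m'^\bullet\equiv\Lambda X.\e(m^\circ X)$. Use $(\e_\Pi)$.
\item At a product type, $m'^\bullet\equiv P_{m^\circ}$. Use $(\e_\times)$ and $(\oplus)$.
\item At a sum type, $m'^\bullet\equiv\pairing{\e(\pi_1m^\circ)}{*}\oplus_{m^\circ}\pairing{*}{\e(\pi_2m^\circ)}$. Use $(\e_\times)$, and then $(g)$ twice.
\end{itemize}
An expanded subterm is never in the hole of an elimination frame, so it is translated by $\bullet$. Hence Lemmas~\ref{lem:root} and~\ref{lem:context}, by induction on the depth of the redex, show that $t\red t'$ implies $t^\bullet\arp t'^\bullet$. An infinite reduction in $\Exp$ would therefore contradict Corollary~\ref{cor:aux}.
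\end{proof}

\begin{remark}\rm
Paying for expansions in advance by a translation is due to Di Cosmo and Kesner \cite{DK}. Our marks play the role of their expanding terms, and remain available after a type variable is instantiated. The extra marks in $(h)$ are needed because (move) can create an expandable position: in $\delta(q,x_1.f_1,x_2.f_2)\,a\,b\red\delta(q,x_1.f_1a,x_2.f_2a)\,b$, the terms $f_ka$ become expandable. Permuting a choice through all term constructors also appears in probabilistic $\lambda$-calculi \cite{DGH}, where choices are labelled by names and not by terms. We make no claim about confluence of the polymorphic system.
\end{remark}

\section{SN proof of $\Con$ by relativization to injections}\label{sec:con}

A \emph{basic type} is a type of $\Aux$ built from $\top$ by $\to$ and $\times$.

\begin{definition}
For basic types, write $\varphi\ret\psi$ if there are closed terms $i^{\varphi\to\psi}$ and $r^{\psi\to\varphi}$ of $\Aux$ with $r(ix)\ars x$ for a variable $x$.
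\end{definition}

By Lemma~\ref{lem:stable}, we then have $r(it)\ars t$ for every $t$ of type $\varphi$. The relation $\ret$ is reflexive and transitive.

\begin{lemma}\label{lem:retracts}
\begin{enumerate}
\item If $\varphi\ret\varphi'$ and $\psi\ret\psi'$, then $(\varphi\to\psi)\ret(\varphi'\to\psi')$ and $\varphi\times\psi\ret\varphi'\times\psi'$.
\item $\psi\ret(\varphi\to\psi)$, \ $\varphi\ret\varphi\times\psi$ and $\psi\ret\varphi\times\psi$.
\item $(\varphi\to\psi\to\theta)\ret(\varphi\times\psi\to\theta)$.
\item $\varphi\times\varphi\ret\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(i_1,r_1)$ and $(i_2,r_2)$ witness the hypotheses. For functions, take $i\equiv\lambda f.\lambda a.i_2(f(r_1a))$ and $r\equiv\lambda f.\lambda a.r_2(f(i_1a))$. Then $r(if)\ars\lambda a.fa\ar f$. For products, act on each component and finish with $(SP)$.

(2) Take $\lambda b.\lambda a.b$ and $\lambda f.f\,*$ for the first claim. For the others, pair with $*$ and project.

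(3) Take $i\equiv\lambda f.\lambda p.f(\pi_1p)(\pi_2p)$ and $r\equiv\lambda f.\lambda a.\lambda b.f\pairing ab$. Then $r(if)\ars\lambda a.\lambda b.fab\ars f$.

(4) Take $i\equiv\lambda p.(\pi_1p\oplus_*\pi_2p)$ and $r\equiv\lambda a.\pairing aa$. The two copies of the choice may be resolved differently, so $r(ip)\ars\pairing{\pi_1p}{\pi_2p}\ar p$.
\end{proof}

\begin{lemma}\label{lem:total}
For all basic types $\varphi$ and $\psi$, we have $\varphi\ret\psi$ or $\psi\ret\varphi$.
\end{lemma}

\begin{proof}
Put $o_0\equiv\top$ and $o_{n+1}\equiv o_n\to\top$. By Lemma~\ref{lem:retracts}(2) and (1), $o_n\ret o_{n+1}$ for all $n$. Define the order of a type by
\[\ord(\top)=0,\quad\ord(\varphi\times\psi)=\max(\ord\,\varphi,\ord\,\psi),\quad\ord(\varphi\to\psi)=\max(\ord\,\varphi+1,\ord\,\psi).\]
It suffices to prove $\theta\ret o_n\ret\theta$ for $n=\ord\,\theta$. We use induction on $\theta$ and Lemma~\ref{lem:retracts}. The case $\theta\equiv\top$ is trivial.
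\begin{itemize}
\item $\theta\equiv\varphi\times\psi$: We have $\theta\ret o_n\times o_n\ret o_n$. Conversely, one factor has order $n$, so $o_n$ is below that factor, which is below $\theta$.
\item $\theta\equiv\varphi\to\psi$: Here $n\ge1$, and
\[\theta\ret(o_{n-1}\to o_{n-1}\to\top)\ret(o_{n-1}\times o_{n-1}\to\top)\ret o_n.\]
Conversely, if $\ord\,\psi=n$, then $o_n\ret\psi\ret\theta$. Otherwise $\ord\,\varphi=n-1$. Then $o_{n-1}\ret\varphi$ and $\top\ret\psi$, so $o_n\ret\theta$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Density]\label{lem:dense}
The simple types have a representation of sums with the following property. For each sum type $\varphi_1+\varphi_2$ there is an index $j$ such that
\[\inj_j[\out_j[u]]\ars u\qquad\text{for all $u$ of type $(\varphi_1+\varphi_2)^\circ$}.\]
\end{lemma}

\begin{proof}
We define basic types $\varphi^\circ$ by induction, sending every type variable to $\top$. For a sum, Lemma~\ref{lem:total} gives $\{j,k\}=\{1,2\}$ with $\varphi_k^\circ\ret\varphi_j^\circ$, witnessed by some $(i,r)$. Put
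\[(\varphi_1+\varphi_2)^\circ\equiv\varphi_j^\circ,\qquad\inj_k=i\,\hole,\qquad\out_k=r\,\hole,\qquad\inj_j=\out_j=(\lambda x.x)\,\hole.\]
Both Definition~\ref{def:rep} and the stated property hold.
\end{proof}

\begin{theorem}\label{thm:con}
$\Con$ is SN.
\end{theorem}

\begin{proof}
We work in setting (U), with the representation of Lemma~\ref{lem:dense}. We show that $t\red t'$ implies $t^\circ\arp t'^\circ$. By Lemma~\ref{lem:context}, we may assume that the step is at the root. The common rules are covered by Lemma~\ref{lem:root}. Redexes of $(\eta)$ and $(SP)$ are translated to redexes of the same rules.

For $(\eta_+)$, select the branch of the dense injection. By Lemma~\ref{lem:subst}(3), Lemma~\ref{lem:dense} and Lemma~\ref{lem:stable}(3),
\begin{align*}
\delta(s,x_1.w[z:=\iota_1x_1],x_2.w[z:=\iota_2x_2])^\circ
&\ar w^\circ[z:=\inj_j[x_j]][x_j:=\out_j[s^\circ]]\\
&\equiv w^\circ[z:=\inj_j[\out_j[s^\circ]]]\\
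&\ars w^\circ[z:=s^\circ]\ \equiv\ (w[z:=s])^\circ.
\end{align*}
The theorem follows from Corollary~\ref{cor:aux}.
\end{proof}

\begin{remark}\rm
The last computation is the inference \eqref{principle}: density of one injection, followed by continuity of substitution. For base types, interpreting an injection as the identity is van de Pol's device \cite{vdP}. The reduction of finite types to the types $o_n$ is classical \cite[Section~1.8]{Tro}, where it rests on a pairing function for numbers. In Lemma~\ref{lem:retracts}(4), a choice takes the place of that function.
\end{remark}

\subsection{Polymorphism and constant injections}

The index $j$ of Lemma~\ref{lem:dense} is not stable under type substitution. This cannot be repaired, because $(\eta_+)$ can test two types for equality. We use it to imitate Girard's non-normalizing operator $J$ \cite{Gir,HM}.

\begin{theorem}\label{thm:poly}
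$\PCon$ is not SN. An infinite reduction exists that uses only $(\beta)$, $(\eta_+)$, and the commuting conversion that moves a case analysis out of a guard.
\end{theorem}

\begin{proof}
Fix a type variable $Y$ and term variables $c^Y$ and $q^{Y+Y}$. For a type $\varphi$ and a term $z$ of type $\varphi+(\varphi\to Y)$, put
\[T_\varphi[z]\equiv\delta\bigl(z,\ a.\delta(z,\ a'.c,\ f.fa),\ f'.c\bigr).\]
This term has type $Y$. For terms $m^\varphi$ and $n^{\psi\to Y}$, put
\[s\equiv\delta(q,\ y.\iota_1m,\ y.\iota_2n),\qquad J_{\varphi,\psi}(m,n)\equiv\delta\bigl(s,\ x_1.T_\varphi[\iota_1x_1],\ x_2.T_\psi[\iota_2x_2]\bigr),\]
where $y$ is fresh. Here $s$ has type $\varphi+(\psi\to Y)$, while $\iota_1x_1$ has type $\varphi+(\varphi\to Y)$ and $\iota_2x_2$ has type $\psi+(\psi\to Y)$. So $J_{\varphi,\psi}(m,n)$ is well typed for all $\varphi$ and $\psi$.

If $\varphi\equiv\psi$, it is an $(\eta_+)$-redex, with contractum $T_\varphi[s]$. Move $s$ out of the outer guard of $T_\varphi[s]$, and apply $(\beta)$ in the first branch. That branch becomes $\delta(s,\ a'.c,\ f.fm)$. Move $s$ out of this guard too, and apply $(\beta)$ in the second branch. That branch becomes $nm$. Thus $J_{\varphi,\varphi}(m,n)$ reduces to a term containing $nm$.

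Now let
\[U\equiv\Pi X.(X\to Y),\qquad n\equiv\lambda u^U.uUu,\qquad\omega\equiv\Lambda X.\lambda m^X.J_{X,U}(m,n).\]
Then $\omega$ has type $U$. The term $\omega U\omega$ reduces to $J_{U,U}(\omega,n)$, hence to a term containing $n\omega$, and hence to a term containing $\omega U\omega$.
\end{proof}

It also matters that the injections in $(\eta_+)$ are applied to variables. Put $B\equiv\top+\top$, $\mathsf{tt}\equiv\iota_1*$ and $\mathsf{ff}\equiv\iota_2*$. The overlap of $(\eta_+)$ with $(\top)$ suggests adding the familiar Boolean rule
\[(\eta_B)\qquad\delta(s,\ x_1.t[z:=\mathsf{tt}],\ x_2.t[z:=\mathsf{ff}])\red t[z:=s]\qquad(x_1,x_2\notin\FV(t)).\]

\begin{theorem}\label{thm:bool}
The rules $(\beta)$ and $(\eta_B)$ are not SN on simple terms.
\end{theorem}

\begin{proof}
We adapt Toyama's example \cite{Toy}. Put
\[K\equiv\lambda a^B.\lambda b^B.a,\qquad Q[z]\equiv\delta(z,x_1.z,x_2.z),\qquad m\equiv K\,(K\,\mathsf{tt}\,Q[\mathsf{tt}])\,Q[\mathsf{ff}].\]
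Contracting the outer $K$ reduces $m$ to $K\,\mathsf{tt}\,Q[\mathsf{tt}]$. Contracting the inner $K$ reduces $m$ to $K\,\mathsf{tt}\,Q[\mathsf{ff}]$. Hence $Q[m]$ reduces to
\[\delta\bigl(m,\ x_1.K\,\mathsf{tt}\,Q[\mathsf{tt}],\ x_2.K\,\mathsf{tt}\,Q[\mathsf{ff}]\bigr).\]
By $(\eta_B)$, this term rewrites to $K\,\mathsf{tt}\,Q[m]$, which contains $Q[m]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Akama} Y.~Akama, \emph{Confluent terminating extensional lambda-calculi with surjective pairing and terminal type}, arXiv:1805.02004, 2018.
\bibitem{ADHS} T.~Altenkirch, P.~Dybjer, M.~Hofmann and P.~Scott, \emph{Normalization by evaluation for typed lambda calculus with coproducts}, LICS 2001.
\bibitem{BDF} V.~Balat, R.~Di Cosmo and M.~Fiore, \emph{Extensional normalisation and type-directed partial evaluation for typed lambda calculus with sums}, POPL 2004.
\bibitem{CD} P.-L.~Curien and R.~Di Cosmo, \emph{A confluent reduction for the $\lambda$-calculus with surjective pairing and terminal object}, J. Funct. Programming 6 (1996).
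\bibitem{DGH} U.~Dal Lago, G.~Guerrieri and W.~Heijltjes, \emph{Decomposing probabilistic lambda-calculi}, FoSSaCS 2020.
\bibitem{dG} Ph.~de Groote, \emph{On the strong normalisation of intuitionistic natural deduction with permutation-conversions}, Inform. and Comput. 178 (2002).
\bibitem{DK} R.~Di Cosmo and D.~Kesner, \emph{Simulating expansions without expansions}, Math. Structures Comput. Sci. 4 (1994).
\bibitem{Dou} D.~Dougherty, \emph{Some lambda calculi with categorical sums and products}, RTA 1993.
\bibitem{Ghani} N.~Ghani, \emph{$\beta\eta$-equality for coproducts}, TLCA 1995.
\bibitem{Gir} J.-Y.~Girard, \emph{Une extension de l'interpr\'etation de G\"odel \`a l'analyse, et son application \`a l'\'elimination des coupures dans l'analyse et la th\'eorie des types}, Proc. Second Scandinavian Logic Symposium, 1971.
\bibitem{GTL} J.-Y.~Girard, Y.~Lafont and P.~Taylor, \emph{Proofs and Types}, Cambridge University Press, 1989.
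\bibitem{HM} R.~Harper and J.~C.~Mitchell, \emph{Parametricity and variants of Girard's $J$ operator}, Inform. Process. Lett. 70 (1999).
\bibitem{JM} F.~Joachimski and R.~Matthes, \emph{Short proofs of normalization for the simply-typed $\lambda$-calculus, permutative conversions and G\"odel's T}, Arch. Math. Logic 42 (2003).
\bibitem{Lin} S.~Lindley, \emph{Extensional rewriting with sums}, TLCA 2007.
\bibitem{vdP} J.~van de Pol, \emph{Termination of higher-order rewrite systems}, Ph.D. thesis, Utrecht University, 1996.
\bibitem{Sch} G.~Scherer, \emph{Deciding equivalence with sums and the empty type}, POPL 2017, arXiv:1610.01213.
\bibitem{TM} M.~Tatsuta and G.~Mints, \emph{A simple proof of second-order strong normalization with permutative conversions}, Ann. Pure Appl. Logic 136 (2005).
\bibitem{Toy} Y.~Toyama, \emph{Counterexamples to termination for the direct sum of term rewriting systems}, Inform. Process. Lett. 25 (1987).
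\bibitem{Tro} A.~S.~Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.
\end{thebibliography}

\end{document}
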